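# A short proof of the Cox–Obłój theorem on stopping the simple random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Obłój proved that every law on $\mathbb Z$ can be embedded in the simple symmetric random walk by a minimal, non-randomised stopping time. They also proved that the laws on a bounded interval with a uniformly integrable embedding form the attractor of an iterated function system. We derive both results from one greedy rule. Its potentials satisfy a one-line recursion, which gives an explicit test for the existence of a uniformly integrable embedding. The base-4 descriptions for three-point and five-point laws follow in a few lines. We also show that the compact set of translations in the theorem cannot be replaced by a finite one.

## 1. The theorem

Let $X$ be the simple symmetric random walk started at $0$. All stopping times refer to its natural filtration, so there is no external randomisation. An a.s. finite stopping time $\tau$ *embeds* $\mu$ if $X_\tau\sim\mu$. It is *minimal* if every embedding $\sigma\le\tau$ of the same law equals $\tau$ a.s. It is *UI* if $(X_{\tau\wedge n})_{n\ge0}$ is uniformly integrable.

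Fix $N\ge1$ and put $I=\{-N,\dots,N\}$. Each $p\in\mathbb R^I$ extends uniquely to a signed measure $\mu_p$ on $\{-N-1,\dots,N+1\}$ with mass $1$ and mean $0$. The map $p\mapsto\mu_p$ is affine. Writing $e_x$ for the unit vectors of $\mathbb R^I$, define

$$
\begin{aligned}
S&=\{p:\ \mu_p\text{ is a probability measure with a UI embedding}\},\\
W&=\{r-\tfrac14e_0:\ r\in S,\ \tfrac14\le r_0<1\},\\
G&=\{e_0,\ \ \tfrac12e_{-1}+\tfrac12e_1,\ \ \tfrac12e_{-1}+\tfrac14e_0,\ \ \tfrac14e_0+\tfrac12e_1\}.
\end{aligned}
$$

**Theorem 1** (Cox and Obłój [1, Theorems 2 and 7]).

**(a)** *Every probability measure on $\mathbb Z$ has a minimal embedding.*

**(b)** *A vector $p$ lies in $S$ if and only if there are integers $a(t,x)$, for $t\ge0$ and $x\in I$, such that*
$$p_x=\sum_{t\ge0}2^{-t}a(t,x),\qquad 0\le a(t,x)\le k(t,x),$$
*where*
$$k(0,x)=\mathbf 1_{\{x=0\}},\qquad k(t+1,x)=\sum_{y\in I,\ |y-x|=1}\big(k(t,y)-a(t,y)\big).$$

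**(c)** *The sets $S$ and $W$ are compact, and $S$ is the unique fixed point of the map*
$$F(A)=\big(W+\tfrac14A\big)\cup G$$
*on the closed subsets of $[0,1]^I$.*

The entry $a^x_n$ of [1] is our $a(2n,x)$ for even $x$ and $a(2n-1,x)$ for odd $x$. Section 5 checks that $W$ is the set described in [1].

### Previous work

The proof of (a) in [1] extracts a uniform random variable from the walk to build some embedding. It then appeals to Monroe's non-constructive ordering argument [8] to obtain a minimal one. The proof of (c) splits the array $a$ by means of a second recursive system. It obtains compactness by diagonal extraction of arrays and a tail estimate. The base-4 descriptions for $N=1$ use a further argument, which carries digits and then passes to a limit.

The journal version [2] adds an explicit minimal embedding that is UI whenever a UI embedding exists. I could consult only the abstract of [2], so all numbering, comparisons and corrections refer to [1]. As I recall, the construction in [2] is also greedy. I claim no novelty for that result or for the rule used below. The later constructions in [3, 4] use randomisation, and I know of no proof of Theorem 1 other than that of Cox and Obłój.

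### What is new

The contribution is the proof. Minimality is read off directly from the greedy rule. The analysis of UI embeddings rests on the following test, which is not in [1] and which I have not seen elsewhere. For a probability measure $\mu$ on $\mathbb Z$, set

$$
U_0(x)=|x|,\qquad
U_{n+1}(x)=\max\Big\{U_n(x),\ \frac{U_n(x-1)+U_n(x+1)}2-\frac{\lfloor2^n\mu(x)\rfloor}{2^n}\Big\}.\tag{1}
$$

**Theorem 2.** *Suppose $M=\sum_x|x|\mu(x)<\infty$. Then $\mu$ has a UI embedding if and only if $U_n(0)\le M$ for all $n$. In that case the greedy embedding is UI.*

The test needs no bound on the support and involves no unknown array. It shows at once that $S$ is closed. It also lets us work with the greedy embedding alone, whose first steps are evident. The ordering argument, the second recursive system, the diagonal extraction and the digit carrying are then all unnecessary.

The greedy rule is Rost's filling scheme [9] with indivisible paths. The induction in Theorem 2 is modelled on the least action principle for sandpiles [7]. The dyadic rounding bound is the one behind Knuth–Yao sampling [6], and the uniqueness argument in (c) is Hutchinson's [5], as in [1]. No result of these papers is assumed. We use only recurrence of the walk and textbook facts about martingales and convergence.

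Sections 2 and 3 contain the whole proof of Theorems 1 and 2. Sections 4 and 5 are complements.

## 2. The greedy rule

A *path* is a finite word $w$ in the steps $+$ and $-$. Its *mass* is $2^{-|w|}$. A stopping time is specified by the set of paths at which it stops, none of which is a proper prefix of another. It *reaches* $w$ if it stops at no proper prefix of $w$.

List all paths in order of increasing length, breaking ties in any fixed way. Given $\mu$, go through the list and apply this rule.

> If the current path is reached and ends at $x$, stop at it, unless that would make the total mass stopped at $x$ exceed $\mu(x)$. In that case call the path *refused*.

This defines the *greedy* stopping time $\tau$.

### Proof of Theorem 1(a)

*The rule embeds $\mu$.* By construction, $\nu(x):=\mathbb P(\tau<\infty,\ X_\tau=x)\le\mu(x)$. Suppose $\nu(x)<\mu(x)$ for some $x$. Then no sufficiently long path ending at $x$ is refused, so $\tau<\infty$ a.s. by recurrence. Thus $\nu$ has total mass $1$, a contradiction. Hence $\nu=\mu$.

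*The rule is minimal.* Let $\sigma\le\tau$ embed $\mu$, and suppose $\mathbb P(\sigma<\tau)>0$. Let $w$ be the first path in the list at which $\sigma$ stops and $\tau$ does not, and let $x$ be its endpoint. Since $\sigma\le\tau$, the greedy rule reached $w$ and refused it.

If $\tau$ stops at an earlier path $v$, then $\sigma$ stops at a prefix of $v$. By the choice of $w$, this prefix is $v$ itself. So $\sigma$ stops at $w$ and at every earlier path at which $\tau$ stops. Since $w$ was refused, $\mathbb P(X_\sigma=x)>\mu(x)$, a contradiction. ∎

### Proof of Theorem 2

For any embedding $\sigma$ of $\mu$, put
$$u_n(x)=\mathbb E|X_{\sigma\wedge n}-x|,\qquad \ell_n(x)=\mathbb P(\sigma>n,\ X_n=x),\qquad s_n(x)=\mathbb P(\sigma\le n,\ X_\sigma=x).$$
For integer $y$ we have $\frac12(|y-1|+|y+1|)=|y|+\mathbf 1_{\{y=0\}}$. Apply this first to the next step of the walk and then to the variable $x$:
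$$u_{n+1}(x)=u_n(x)+\ell_n(x),\qquad \frac{u_n(x-1)+u_n(x+1)}2=u_n(x)+\ell_n(x)+s_n(x).$$
The number $s_n(x)$ is a multiple of $2^{-n}$ and is at most $\mu(x)$. So
$$\ell_n(x)\ge0,\qquad s_n(x)\le2^{-n}\lfloor2^n\mu(x)\rfloor,\tag{2}$$
and therefore
$$u_{n+1}(x)\ge\max\Big\{u_n(x),\ \frac{u_n(x-1)+u_n(x+1)}2-\frac{\lfloor2^n\mu(x)\rfloor}{2^n}\Big\}.\tag{3}$$

For the greedy rule, at least one inequality in (2) is an equality. Indeed, if $\ell_n(x)>0$, then a path of length $n$ ending at $x$ was refused, so $s_n(x)+2^{-n}>\mu(x)$. Thus (3) is an equality for $\tau$. The right side of (3) is nondecreasing in $u_n$, and $u_0=U_0$. By induction,
$$\mathbb E|X_{\tau\wedge n}-x|=U_n(x)\le\mathbb E|X_{\sigma\wedge n}-x|.\tag{4}$$

If $\sigma$ is UI, then (4) gives $U_n(0)\le\mathbb E|X_{\sigma\wedge n}|\le\mathbb E|X_\sigma|=M$.

Conversely, suppose $U_n(0)\le M$ for all $n$. Then $\mathbb E|X_{\tau\wedge n}|\le\mathbb E|X_\tau|$, while $X_{\tau\wedge n}\to X_\tau$ a.s. By the lemmas of Fatou and Scheffé, the convergence holds in $L^1$. Hence $\tau$ is UI. ∎

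If $\mu(0)<1$, then $U_1(0)=1$. So the case $n=1$ of the test says:
$$\text{if $\mu\ne\delta_0$ has a UI embedding, then }M\ge1.\tag{5}$$
In particular, the uniform law on $\{-1,0,1\}$ is centred but has no UI embedding. This is [1, Proposition 1].

## 3. Bounded support

Let $H$ be the exit time of $I$, and write $p(\sigma)=(\mathbb P(X_\sigma=x))_{x\in I}$. Then
$$S=\{p(\sigma):\sigma\le H\}.$$
Indeed, if $\sigma\le H$, the stopped walk is a bounded martingale. Conversely, a UI embedding $\sigma$ of $\mu_p$ satisfies $|X_{\sigma\wedge n}|=|\mathbb E[X_\sigma\mid\mathcal F_n]|\le N+1$. It therefore cannot continue from $\pm(N+1)$, so $\sigma\le H$.

### Proof of Theorem 1(b)

This is the path count of [1]. Given $\sigma\le H$, consider the paths of length $t$ ending at $x\in I$. Let $k(t,x)$ count those that $\sigma$ reaches, and $a(t,x)$ those at which it stops. The reached paths of length $t+1$ are the one-step extensions of the reached, unstopped paths of length $t$. This gives the stated relations for $p=p(\sigma)$.

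Conversely, given such an array, define $\sigma$ by induction on $t$. Stop at any $a(t,x)$ of the $k(t,x)$ reached paths ending at $x\in I$, and at every reached path ending at $\pm(N+1)$. Then $\sigma\le H$ and $p(\sigma)=p$. ∎

### Proof of Theorem 1(c)

*Compactness.* The function $z\mapsto-\lfloor z\rfloor$ is lower semicontinuous. Sums, averages and maxima preserve this property. By (1), each $U_n(0)$, computed for $\mu_p$, is lower semicontinuous in $p$, while $M$ is continuous in $p$. Theorem 2 therefore shows that $S$ is a closed subset of the compact set $\{p:\mu_p\ge0\}$.

If $r\in S$ and $r_0<1$, then (5) gives $1\le(N+1)(1-r_0)$. So the condition $r_0<1$ in the definition of $W$ can be replaced by $r_0\le N/(N+1)$, and $W$ is compact. Since $W\subset[0,\frac34]^I$, the map $F$ acts on the closed subsets of $[0,1]^I$.

*Restarting at time 2.* Let $v$ be one of the paths $+-$ and $-+$. Suppose $\rho\le H$ stops at $v$, and let $\sigma\le H$. Modify $\rho$ so that, instead of stopping at $v$, it starts afresh there and follows $\sigma$. The result is a stopping time $\eta\le H$ with
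$$p(\eta)=\big(p(\rho)-\tfrac14e_0\big)+\tfrac14p(\sigma).\tag{6}$$
Here $p(\rho)_0\ge\frac14$. Also $p(\rho)_0<1$, because $\rho\ge1$ implies $\mathbb E|X_\rho|\ge1$. So the bracket in (6) lies in $W$.

*$S\subset F(S)$.* Every $\eta\le H$ that reaches $v$ arises in this way: let $\rho$ be $\eta$ cut off at $v$, and let $\sigma$ be its continuation after $v$. Hence $p(\eta)\in W+\frac14S$. The only stopping times that reach neither $+-$ nor $-+$ are the constants $0$ and $1$. They give the first two points of $G$.

*$F(S)\subset S$.* The last point of $G$ comes from stopping at $+$, at $-+$, and otherwise at time $H$. The third is its mirror image. Thus $G\subset S$.

Now let $r\in S$ with $\frac14\le r_0<1$, and let $\rho$ be the greedy embedding of $\mu_r$. By Theorem 2 it is UI, so $\rho\le H$. Since $0<r_0<1$, it is not the constant $0$ or $1$, so it reaches $+-$ or $-+$. It stops at the first of these that it reaches, because no mass has yet been stopped at $0$ and $r_0\ge\frac14$. Letting $\sigma$ vary in (6) gives $(r-\frac14e_0)+\frac14S\subset S$.

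*Uniqueness.* A closed fixed point $A$ contains $G$, so it is nonempty. In the Hausdorff metric,
$$d(A,S)=d(F(A),F(S))\le\tfrac14d(A,S).$$
Hence $A=S$. ∎

## 4. The base-4 descriptions

Take $N=1$. Write $a_n=a(2n,0)$, $b_n=a(2n-1,-1)$ and $c_n=a(2n-1,1)$, with $b_0=c_0=0$. Let $m_n=k(2n,0)-a_n$. Then $k(2n+1,\pm1)=m_n$ and $m_n=2m_{n-1}-a_n-b_n-c_n$, so
$$m_n=2^n\Big(1-\sum_{i\le n}2^{-i}(a_i+b_i+c_i)\Big).$$
Theorem 1(b) thus says that $p\in S$ if and only if there are nonnegative integers $a_n,b_n,c_n$ with
$$p=\sum_{n\ge0}4^{-n}(2b_n,a_n,2c_n),\qquad \sum_{n\ge0}2^{-n}(a_n+b_n+c_n)\le1,\qquad b_n,c_n\le m_{n-1}\quad(n\ge1).\tag{7}$$

**Corollary 3** ([1, Theorem 6, first assertion]). *In (7) one may require $a_n,b_n,c_n\in\{0,1,2,3\}$.*

*Proof.* Use the greedy embedding, which is at most $H$ by Theorem 2. Suppose $t$ is the first time at which it stops four or more paths at a single $x\in\{-1,0,1\}$. These have total mass at least $2^{-(t-2)}$, so no path was refused at $x$ at time $t-2$. All $k(t-2,x)$ paths there were therefore stopped, and $k(t-2,x)\le3$ by the choice of $t$.

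If $x=0$, no path survives time $t-2$. If $x=\pm1$, the survivors are all at $-x$. There are at most $k(t-2,-x)=k(t-2,x)\le3$ of them, and each has just one two-step extension ending at $x$. In both cases $k(t,x)\le3$, a contradiction. ∎

**Corollary 4** ([1, Theorem 5]). *Let $K$ be the set of values $\mu(0)$, where $\mu$ ranges over the laws on $\{-2,0,2\}$ with a UI embedding. Then $y\in K$ if and only if $y=\sum_{n\ge0}4^{-n}a_n$ with $a_n\in\{0,1,2,3\}$ and $\sum_{n\ge0}2^{-n}a_n\le1$. Moreover, $K$ is the unique closed subset of $[0,1]$ with*
$$K=[0,\tfrac18]\cup\big(\tfrac18+\tfrac14K\big)\cup\big(\tfrac14+\tfrac14K\big)\cup\{1\}.$$

*Proof.* The first claim is Corollary 3 with $b_n=c_n=0$. By (7), allowing arbitrary nonnegative integers $a_n$ gives the same set. Call $\sum2^{-n}a_n$ the *cost* of an expansion.

Dividing by $4$ shifts an expansion and halves its cost. Adding $\frac14$ (one unit to $a_1$) or $\frac18$ (two units to $a_2$) costs $\frac12$. A number below $\frac18$ has digits $a_0=a_1=0$ and $a_2\le1$, so it costs at most $\frac14+3\sum_{n\ge3}2^{-n}=1$. Also $\frac18,1\in K$. This proves "$\supset$".

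If $y\in K$ and $\frac18<y<1$, its digits satisfy $a_0=0$ and either $a_1\ge1$ or $a_2\ge2$. Subtracting $\frac14$ or $\frac18$ accordingly leaves cost at most $\frac12$. Multiplying by $4$ then gives a point of $K$. This proves "$\subset$".

Finally, $K$ is closed because it is a slice of $S$. Uniqueness follows by contraction, as before. ∎

## 5. The set of translations

### The definition of $W$

In [1], $W$ is described in words as the set of points obtained without stopping, before time $H$, any descendant of one of the paths $+-$ and $-+$. This is our $W$. To see it, take $\sigma=H$ in (6), and recall that every $r\in S$ with $\frac14\le r_0<1$ occurs there as $p(\rho)$. In particular, $W\subset S$.

The same paper also writes this set as $\{q\in S:q+\frac14e_0\in S\}$. That formula agrees with ours except possibly at $q=\frac34e_0$, which must be excluded. For $N\ge3$ this point satisfies the formula: stop at the first return to $0$ if it precedes the first visit to $\pm4$, and otherwise at $H$. But $q+\frac14(\frac12e_{-1}+\frac12e_1)\notin S$, by (5).

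### Finitely many translations never suffice

The second assertion of [1, Theorem 6] is that, for $N=1$, a finite set can replace $W$. That assertion is false. Theorem 1(c), which includes $N=1$, is the correct form.

**Proposition 5.** *For no $N\ge1$ are there finite sets $Q,E\subset\mathbb R^I$ with $S=(Q+\frac14S)\cup E$.*

*Proof.* Suppose such sets exist. The affine function $\lambda(p)=\sum_x(|x|-2)^+\mu_p(x)$ is nonnegative on $S$ and vanishes at $e_0$. For $q\in Q$ and $p\in S$,
$$\lambda(q+\tfrac14p)=\lambda(q+\tfrac14e_0)+\tfrac14\lambda(p),$$
and both terms on the right are nonnegative. Hence $T=\{p_1:p\in S,\ \lambda(p)=0\}$ satisfies $T=(Q'+\frac14T)\cup E'$ for some finite $Q',E'\subset\mathbb R$.

The set $T$ consists of the values $\mathbb P(X_\sigma=1)$, where $\sigma$ is at most the hitting time of $\pm2$. Its minimum is $0$. Its maximum is $\frac23$, the probability of hitting $1$ before $-2$. Splitting according to whether $\sigma$ stops at the path $+$ gives
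$$T=\big(\tfrac12+\tfrac14T\big)\cup\tfrac14(T+T).$$
So $T$ contains $0,\frac16,\frac13,\frac12,\frac23$ and misses the interval $(\frac13,\frac12)$. Put $\varphi(z)=\frac12+\frac14z$. For $z\ge0$, the same identity shows that $\varphi(z)\in T$ if and only if $z\in T$. Therefore, for $n\ge1$,
$$z_n:=\tfrac12\varphi^n(\tfrac16)=\tfrac13-4^{-n-1}\in T,\qquad \varphi^{n-1}(\tfrac5{12})=\tfrac23-4^{-n}\notin T.$$

By finiteness, some $q\in Q'$ has $z_n\in q+\frac14T$ for infinitely many $n$. This forces $\frac16\le q\le\frac13$. The points $q+j/24$, for $0\le j\le4$, lie in $T$ and are too closely spaced to cross the gap $(\frac13,\frac12)$. So $q+\frac16\le\frac13$, and $q=\frac16$. But then $4(z_n-q)=\frac23-4^{-n}\in T$ for some $n\ge1$, a contradiction. ∎

## References

1. A. M. G. Cox and J. Obłój, *Classes of Skorokhod embeddings for the simple symmetric random walk*, arXiv:math/0609330 (2006).
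2. A. M. G. Cox and J. Obłój, *Classes of measures which can be embedded in the simple symmetric random walk*, Electron. J. Probab. 13 (2008), 1203–1228.
3. A. M. G. Cox and A. M. Grass, *Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem*, arXiv:2312.04218.
4. X. D. He, S. Hu, J. Obłój and X. Y. Zhou, *Two explicit Skorokhod embeddings for simple symmetric random walk*, arXiv:1705.05635.
5. J. E. Hutchinson, *Fractals and self-similarity*, Indiana Univ. Math. J. 30 (1981).
6. D. E. Knuth and A. C. Yao, *The complexity of nonuniform random number generation*, in Algorithms and Complexity: New Directions and Recent Results, Academic Press, 1976.
7. L. Levine and Y. Peres, *Scaling limits for internal aggregation models with multiple sources*, arXiv:0712.3378.
8. I. Monroe, *On embedding right continuous martingales in Brownian motion*, Ann. Math. Statist. 43 (1972), 1293–1311.
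9. H. Rost, *Markoff-Ketten bei sich füllenden Löchern im Zustandsraum*, Ann. Inst. Fourier 21 (1971), 253–270.
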